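\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmrk}[thm]{Remark}
\theoremstyle{plain}
\newtheorem{innerrestated}{Theorem}
\newenvironment{restated}[1]
  {\renewcommand\theinnerrestated{#1}\innerrestated}
  {\endinnerrestated}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\pt}{\tilde p}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ul}{\underline}

\begin{document}

\title[Uniqueness of continuous extensions]
{Uniqueness of continuous extensions\\ across weak null singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

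\begin{abstract}
Cameron and Sbierski asked whether all continuous extensions across a weak null singularity induce the same topology on it, and solved the problem in $1+1$ dimensions. We treat higher dimensions, under the usual upper bounds on the Ricci coefficients and with no symmetry assumptions. At a future boundary point, every continuous extension agrees with the double null extension up to a homeomorphism that is bi-H\"older with every exponent below $1$. The exponent $1$ fails. At the endpoint of an arbitrary causal curve the same conclusion holds, given two tangential derivatives of the metric, unless the tidal curvature vanishes on the whole past of the null generator. For the Cauchy horizons of Kerr and Reissner--Nordstr\"om it holds without exception.
\end{abstract}

\maketitle

\section{Introduction}

Does a singularity have a topology of its own? For the Cauchy horizon inside a rotating black hole this question has a precise meaning. Dafermos and Luk \cite{DL} showed that the metric of a perturbed Kerr interior extends continuously to the horizon. Under suitable lower bounds on the perturbation, Gurriaran \cite{Gu} and Luk and Sbierski \cite{LS} showed that the horizon is nevertheless singular: it is a weak null singularity, of the kind first constructed in vacuum without symmetry by Luk \cite{Luk}. The continuous extension is written down in one particular double null gauge. A second continuous extension might attach different boundary points, or attach them in a different way.

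For more regular extensions the matter is understood. Local uniqueness was proved by Chru\'sciel \cite{Ch} for $C^{1,1}$ metrics and by Sbierski \cite{SbU} for Lipschitz metrics. The latter work is a key step in the proof that weak null singularities have no Lipschitz extension \cite{SbL} (see \cite{CS2,OAI} for inextendibility with square integrable connection). These uniqueness proofs use the geodesic equation or parallel transport in the extension, and a continuous metric provides neither.

Cameron and Sbierski \cite{CS} posed the local uniqueness problem for continuous extensions across weak null singularities in $3+1$ dimensions. They showed that the $C^1$-structure is not unique. For the topology they solved the $(1+1)$-dimensional model, in which an extension either agrees locally with the given one or is a \emph{corner extension} that sends the whole boundary to one point. From this they deduced uniqueness for those extensions of the Reissner--Nordstr\"om interior that act as the identity on the spheres of symmetry. In this paper we treat the topological problem with no symmetry of the spacetime or of the extension.

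\subsection{Future boundary points}

Let $S$ be a closed connected manifold of dimension $n-1\ge1$, let $I$ be an open interval, and let $-\infty\le v_-<0$. On $M=I\times(v_-,0)\times S$ we consider a smooth metric in double null form,
\begin{equation}\label{metric}
 g=-2\Omega^2\,du\,dv+\gamma_{AB}(d\theta^A-b^A dv)(d\theta^B-b^B dv),
\end{equation}
with $\partial_u$ future directed. We assume that the positive function $\Omega$, the Riemannian metrics $\gamma$ and the vector fields $b$ on $S$ extend continuously, as objects of the same kind, to
\[
 \Mb=M\cup\Hh,\qquad \Hh=I\times\{0\}\times S.
\]
Throughout the paper we also assume the following.
\begin{itemize}
\item[(A)] On each compact subset of $\Mb$ the derivatives $\partial_u\Omega$, $\partial_\theta\Omega$, $\partial_u b$, $\partial_u\gamma$ are bounded, and $|(\partial_v+\mathcal L_b)\gamma|\le m(v)$ for an integrable function $m$.
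\end{itemize}
In terms of Ricci coefficients, (A) says that $\ul\omega,\eta,\ul\eta,\ul\chi$ are bounded and that $\sup|\chi|$ is integrable in $v$. These are among the bounds under which weak null singularities are studied in \cite{SbL}, where they are modelled on \cite{DL}. They allow $\chi$ to lie in no $L^q$ with $q>1$.

A \emph{$C^0$-extension} is a smooth isometric embedding $\iota\colon M\to\Mt$ into a manifold of the same dimension with a continuous Lorentzian metric $\tilde g$, such that $\partial\iota(M)\ne\emptyset$. It is \emph{anchored at $p\in\Hh$} if there is a future directed causal curve $\tau\colon[-1,0)\to M$ that converges to $p$ in $\Mb$ and for which $\iota\circ\tau$ converges to a point $\pt\in\Mt$. It is \emph{timelike anchored} if, in addition, $\iota\circ\tau$ extends to $[-1,0]$ as a timelike $C^1$ curve. Then $\pt$ is a \emph{future boundary point}, the kind of point from which proofs of $C^0$-inextendibility start \cite{SbS,GLS}.

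The question in \cite{CS} is whether an extension anchored at $p$ extends to a homeomorphism from a neighborhood of $p$ in $\Mb$ onto its image. We obtain a stronger property.

\begin{defn}
A $C^0$-extension $\iota$ is \emph{standard at $p\in\Hh$} if the following hold.
\begin{enumerate}
\item There are a chart $(x^0,\ul x)$ of $\Mt$ and a Lipschitz function $f$ such that $\iota$ extends to a homeomorphism $\bar\iota$ from a neighborhood of $p$ in $\Mb$ onto a neighborhood of $\bar\iota(p)$ in $\{x^0\le f(\ul x)\}$, taking $\Hh$ to the graph of $f$.
\item For every $\alpha<1$, the maps $\bar\iota$ and $\bar\iota^{-1}$ are $\alpha$-H\"older near $p$ and $\bar\iota(p)$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:future}
A $C^0$-extension that is timelike anchored at $p\in\Hh$ is standard at $p$.
\end{thm}

The range of exponents is optimal for every $M$ and every $p$, see Example~\ref{ex:boost}.

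\subsection{Collapse of null generators}

If $\iota\circ\tau$ merely converges, corner extensions show that uniqueness can fail. It can do so in only one way. We call $\{u\le u(p),\ v=0,\ \theta=\theta(p)\}$ the \emph{past generator} of $p$.

\begin{thm}\label{thm:dichotomy}
If a $C^0$-extension $\iota$ is anchored at $p\in\Hh$, then exactly one of the following holds.
\begin{itemize}
\item[(a)] The extension is standard at $p$.
\item[(b)] There are past inextendible timelike curves $c_k$ in $M$ that converge to the past generator of $p$, while the sets $\iota(c_k)$ shrink to $\pt$.
\end{itemize}
\end{thm}

Convergence in (b) means that, for every $u_0<u(p)$ in $I$, the parts in $\{u\ge u_0\}$ converge in the Hausdorff sense. Curvature obstructs this alternative. To say how, we need one more tangential derivative.
\begin{itemize}
\item[(B)] The derivatives of $\Omega,b,\gamma$ in $(u,\theta)$ of order at most two extend continuously to $\Mb$.
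\end{itemize}
Under (B) the \emph{tidal curvature}
\[
 \T_{AB}=R(\partial_A,\partial_u,\partial_u,\partial_B)
 =\Bigl(-\tfrac12\partial_u^2\gamma+\tfrac14\,\partial_u\gamma\,\gamma^{-1}\partial_u\gamma+\partial_u\log\Omega\,\partial_u\gamma\Bigr)_{AB}
\]
extends continuously to $\Hh$.

\begin{thm}\label{thm:tidal}
Assume \textup{(B)}, and suppose that $\T\neq0$ at some point of the past generator of $p\in\Hh$. Then every $C^0$-extension anchored at $p$ is standard at $p$.
\end{thm}

The hypothesis is the null generic condition along the past generator. For extensions that respect spherical symmetry, Cameron and Sbierski \cite{CS} observed that a strictly decreasing area radius already excludes corners. Example~\ref{ex:cone} shows that this is false for general extensions, so that curvature cannot be replaced by expansion in Theorem~\ref{thm:tidal}.

\subsection{Stationary black holes}

On the Cauchy horizon of an exact Kerr black hole $\T$ vanishes. Here uniqueness holds for a global reason.

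\begin{thm}\label{thm:kerr}
Let $M$ be the region $r_-<r<r_+$ of a subextremal Kerr spacetime with nonzero angular momentum, or of a subextremal Reissner--Nordstr\"om spacetime with nonzero charge. Let $p$ be a point of the Cauchy horizon that is not on the bifurcation sphere. Then every $C^0$-extension of $M$ anchored at $p$ is standard at $p$.
\end{thm}

All four theorems apply to extensions of any spacetime that contains $M$ as an open subset, since such an extension restricts to an extension of $M$.

\subsection{Outline}

In Section~\ref{sec:background} we look at short maximizing geodesics from both sides. Along them $u+v$ is almost an affine function of proper time. In a chart of the extension they are almost straight, because $\tilde g$ is pinched between two constant metrics as in the work of Chru\'sciel and Grant \cite{CG}.

In Section~\ref{sec:future} we combine these facts. Halving a vertical segment in the chart almost halves the increment of $u+v$, which gives a H\"older bound in the time direction. Arbitrary pairs of points are then joined by broken timelike curves. This step uses the null length of Sormani and Vega \cite{SV} and its comparability with a Riemannian distance, as in Allen and Burtscher \cite{AB}. Theorems~\ref{thm:future} and~\ref{thm:dichotomy} follow.

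In Section~\ref{sec:tidal} we show that a four point identity of Minkowski space forces limits of such geodesics to have no tidal curvature. A Penrose limit \cite{Pe} then gives Theorem~\ref{thm:tidal}.

In Section~\ref{sec:kerr} we prove Theorem~\ref{thm:kerr} and give the two examples.

\section{Background}\label{sec:background}

We use standard causality theory for smooth metrics as in \cite{BEE}. In particular, a strongly causal spacetime with relatively compact causal diamonds is globally hyperbolic. Its time separation is then continuous and is realized by geodesics. Causal curves are future directed unless stated otherwise.

\subsection{Geodesics in double null coordinates}

The gradients of $u$ and $v$ are past directed, null and independent, so $w=u+v$ is a time function. Fix a Riemannian metric on $S$, and let $\bar d$ be the distance on $\Mb$ of its product with $du^2+dv^2$. A causal curve in a compact subset of $\Mb$ satisfies
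\begin{equation}\label{causal}
 \dot u\ge0,\qquad \dot v\ge0,\qquad |\dot\theta|\le C\bigl(\dot v+\sqrt{\dot u\dot v}\bigr).
\end{equation}
It follows that causal diamonds lie in compact sets $[u_1,u_2]\times[v_1,v_2]\times S$, so $M$ is globally hyperbolic. For points $y\le x$ in a compact subset of $\Mb$ we also get
\begin{equation}\label{anti}
 \bar d(x,y)\le C\bigl(w(x)-w(y)\bigr).
\end{equation}
A future inextendible causal curve on which $u$ stays below an element of $I$ converges to a point of $\Hh$. On a past inextendible one, $u\to\inf I$ or $v\to v_-$.

For a geodesic $\sigma$ put
\[
 P=\Omega^2\dot v,\qquad \pi=\gamma(\dot\theta-\dot v\,b,\cdot),\qquad \mu=-g(\dot\sigma,\dot\sigma),\qquad E=\mu+|\pi|_\gamma^2 .
\]
Then $\mu$ is constant and $E=2P\dot u$. The momenta conjugate to $u$ and $\theta$ are $-P$ and $\pi$. Where $P>0$, Hamilton's equations give
\begin{equation}\label{ham}
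\begin{gathered}
 \dot v=\Omega^{-2}P,\qquad \dot u=\frac{E}{2P},\qquad \dot\theta=\gamma^{-1}\pi+\dot v\,b,\\
 \dot P=E\,\partial_u\log\Omega+\dot v\,\pi(\partial_ub)+\tfrac12\partial_u\gamma^{-1}(\pi,\pi),\\
 \dot\pi_A=-E\,\partial_A\log\Omega-\dot v\,\pi(\partial_Ab)-\tfrac12\partial_A\gamma^{-1}(\pi,\pi).
\end{gathered}
\end{equation}
The next lemma refines the velocity bound for timelike geodesics in \cite{SbL}. Its constant does not deteriorate as the geodesic becomes null.

\begin{lem}\label{lem:geod}
For every compact $K\subset\Mb$ there is $C_K\ge1$ such that each affinely parametrized timelike geodesic in $K\cap M$ satisfies
\[
 \dot u(s)\le C_K\,\dot u(s'),\qquad \dot v(s)\le C_K\,\dot v(s')\qquad\text{for all } s,s'.
\]
Moreover, we can take $C_K\to1$ as $K$ shrinks to a point.
\end{lem}

\begin{proof}
Here $P,E>0$, $|\pi|^2\le E=2P\dot u$ and $|\pi|\le C\dot w$. From \eqref{ham} we compute
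\[
 \dot E=-2E\,\gamma^{-1}(\pi,\partial_\theta\log\Omega)+\dot u\,\partial_u\gamma^{-1}(\pi,\pi)+\dot v\,\bigl((\partial_v+\mathcal L_b)\gamma^{-1}\bigr)(\pi,\pi).
\]
By (A) we thus have $|\dot P|\le CP\dot w$ and $|\dot E|\le CE(\dot w+m(v)\dot v)$. The oscillations of $\log P$ and $\log E$ are therefore at most $C(\int dw+\int m\,dv)$. Since $\dot v=\Omega^{-2}P$, $\dot u=E/2P$ and $\Omega$ is continuous, both claims follow.
\end{proof}

\subsection{Charts in the extension}

Let $\iota$ be anchored at $p$ by $\tau$. From now on we regard $M$ as an open subset of $\Mt$. Note that $\pt\notin M$, because $\tau$ has no limit in $M$.

Choose coordinates $x=(x^0,\ul x)$ with $\pt=0$ in which $-\tilde g(0)$ is the quadratic form $Q(h)=(h^0)^2-|\ul h|^2$. We work in
\[
 W=\{|x^0|+\tfrac12|\ul x|<R\},
\]
where $R$ is so small that $|\tilde g(h,h)+Q(h)|\le\frac1{10}|h|^2$ on $W$. Orient $W$ in time by $\partial_0$. Causal vectors then lie in the \emph{wide cone} $|\ul h|\le2h^0$, and vectors in the \emph{narrow cone} $|\ul h|<\frac12h^0$ are timelike. The diamond of the wide cone between two points of $W$ is a compact subset of $W$. We write $y\prec x$ if $x-y$ is in the narrow cone, $[y,x]$ for the coordinate segment, and
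\[
 D(y,x)=\{z:y\prec z\prec x\}.
\]

Let $N$ be the union of those components of $M\cap W$ on which the two time orientations agree. After reversing $x^0$ if necessary, the end of $\tau$ lies in $N$. The following homotopy argument is due to Sbierski \cite{SbS,SbP}.

\begin{lem}\label{lem:N}
Each component of $N$ is globally hyperbolic. Moreover, for $y,x\in N$:
\begin{enumerate}
\item Consider a continuous family of curves from $y$ to $x$ that are all causal curves of $M$, or all causal curves of $W$. If one of them lies in $N$, then all do.
\item If $y$ and $x$ are joined by a $C^1$ curve in $N$ with tangents in the narrow cone, then $D(y,x)\subset N$.
\end{enumerate}
\end{lem}

\begin{proof}
A causal curve in $N$ from $y$ to $x$ lies in the causal diamond of $M$ and in the diamond of the wide cone. Their intersection is a compact subset of $M\cap W$, and $N$ is closed in $M\cap W$. Hence the causal diamonds of $N$ are relatively compact in $N$. As $w$ is a time function, this proves global hyperbolicity. It also shows that the set of parameters in (1) for which the curve lies in $N$ is closed. This set is clearly open. For (2), let $z\in D(y,x)$. Parametrize the given curve and $[y,z]\cup[z,x]$ by $x^0$, interpolate linearly, and apply (1).
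\end{proof}

Let $d$ be the time separation of $N$. If $[y,y+\ell\partial_0]\subset N$, we call a maximizing geodesic $\sigma\colon[0,1]\to N$ from $y$ to $y+\ell\partial_0$ an \emph{axis of height $\ell$}. An axis is a timelike geodesic of $M$.

Given $y\prec x$, let $\kappa$ be the least constant with $|\tilde g(h,h)+Q(h)|\le\kappa|h|^2$ on the diamond of the wide cone between them. By continuity, $\kappa\to0$ as $x,y\to\pt$.

\begin{lem}\label{lem:axis}
If $y\prec x$ and $[y,x]\subset N$, then
\begin{equation}\label{dQ}
 |d(y,x)^2-Q(x-y)|\le\kappa|x-y|^2 .
\end{equation}
An axis $\sigma$ of height $\ell$ starting at $y$ satisfies, with an absolute constant $C$,
\begin{equation}\label{straight}
 |\sigma(s)-y-s\ell\partial_0|\le C\sqrt\kappa\,\ell,\qquad 0\le s\le 1.
\end{equation}
\end{lem}

\begin{proof}
The constant Lorentzian forms $Q_\pm=Q\pm\kappa|\cdot|^2$ satisfy $Q_-\le-\tilde g\le Q_+$. The segment $[y,x]$ gives $d^2\ge Q_-(x-y)$. Straight lines maximize the $Q_+$-length, which gives $d^2\le Q_+(x-y)$.

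Let $\lambda\ge\sqrt{1-\kappa}\,\ell$ be the length of the axis and put $h=\sigma(s)-y$. Then $Q_+(h)\ge s^2\lambda^2$ and $Q_+(\ell\partial_0-h)\ge(1-s)^2\lambda^2$. Dropping the spatial terms in both inequalities gives $|h^0-s\ell|\le C\kappa\ell$. The first inequality then gives $|\ul h|^2\le C\kappa\ell^2$.
\end{proof}

\section{Uniqueness at future boundary points}\label{sec:future}

\subsection{H\"older estimates}

We first assume that the vertical segment below $\pt$ lies in the spacetime. Write $q_t=-t\partial_0$.

\begin{prop}\label{prop:holder}
Suppose that $q_t\in N$ for $0<t\le t_0$, and that $q_t\to p'\in\Hh$ in $\Mb$ as $t\to0$. Let
\[
 G=\{x\in W: q_{t_0}\prec x,\ [q_{t_0},x]\subset N\}.
\]
Then $\iota$ is standard at $p'$ with $\bar\iota(p')=\pt$. Moreover, points of $G$ that tend to $\pt$ in $\Mt$ tend to $p'$ in $\Mb$.
\end{prop}

\begin{proof}
All points below are so close to $0$ that they satisfy $q_{t_0}\prec x$.

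\textit{Step 1: The boundary graph.} We recover the boundary chart of \cite{SbP}. The set $G$ is open, contains $q_t$ for $0<t<t_0$, and does not contain $0$. By Lemma~\ref{lem:N}(2),
\begin{equation}\label{past}
 z\prec x,\quad x\in G\qquad\Longrightarrow\qquad [z,x]\subset G.
\end{equation}
In particular $z\le x$ in $M$ in this situation. By \eqref{past}, points with $x^0<-2|\ul x|$ lie in $G$ and points with $x^0>2|\ul x|$ do not. It also follows that near $0$ we have $G=\{x^0<f(\ul x)\}$, where $f$ is $2$-Lipschitz and $f(0)=0$.

No point $x$ of the graph lies in $M$. Otherwise $x\in N$, because $N$ is closed in $M\cap W$. Every interior point $z$ of $[q_{t_0},x]$ satisfies $z\prec x-t\partial_0$ for small $t>0$ and so lies in $G$. This would give $x\in G$.

\textit{Step 2: Continuity at $\pt$.} Let $x\in G$ tend to $0$ and put $t=10|x|$. Let $\sigma$ be an axis from $x-t\partial_0$ to $x$. For small $t$, \eqref{straight} gives
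\[
 q_{2t}\prec\sigma(0),\qquad \sigma(\tfrac12)\prec q_{t/10}.
\]
By \eqref{past}, the first half of $\sigma$ lies in the causal diamond of $M$ between $q_{2t}$ and $q_{t/10}$. This diamond shrinks to $p'$ by \eqref{anti}. Hence $\dot w=o(1)$ somewhere on $[0,\frac12]$. Fix a compact neighborhood $K$ of $p'$ in $\Mb$. By Lemma~\ref{lem:geod}, $\dot w=o(1)$ for as long as $\sigma$ stays in $K$. By \eqref{anti}, $\sigma$ therefore does not leave $K$, and $x=\sigma(1)\to p'$.

\textit{Step 3: Decay along vertical segments.} Fix $\alpha\in(0,1)$ and choose $\varepsilon>0$ with $(\frac12+\varepsilon)(1+\varepsilon)\le2^{-\alpha}$. For $x\in G$ put
\[
 \omega_x(t)=w(x)-w(x-t\partial_0).
\]
Let $|x|,t\le r$, and let $\sigma$ be an axis from $x-t\partial_0$ to $x$. If $r$ is small, Step 2 and \eqref{anti} confine $\sigma$ to a small neighborhood of $p'$. Lemma~\ref{lem:geod} then gives $\dot w\le(1+\varepsilon)\,\omega_x(t)$ along $\sigma$. For small $r$ we also have $\sigma(\frac12-\varepsilon)\prec x-\frac t2\partial_0$ by \eqref{straight}. Hence
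\[
 \omega_x(t/2)\le w(\sigma(1))-w\bigl(\sigma(\tfrac12-\varepsilon)\bigr)\le(\tfrac12+\varepsilon)(1+\varepsilon)\,\omega_x(t)\le2^{-\alpha}\omega_x(t).
\]
The functions $\omega_x$ are increasing and uniformly bounded, so iteration yields
\begin{equation}\label{decay}
 \omega_x(t)\le Ct^\alpha,\qquad x\in G,\quad |x|,t\le r.
\end{equation}

\textit{Step 4: The estimate for $\iota^{-1}$.} Let $x,x'\in G$ be distinct and near $0$. Put $t=|x-x'|$ and $z=x-4t\partial_0$. Then $x'-8t\partial_0\prec z\prec x'$. We apply \eqref{anti} to the two pieces of the broken timelike curve from $x$ through $z$ to $x'$, and obtain
\begin{equation}\label{holder1}
 \bar d(x,x')\le C\bigl(\omega_x(4t)+\omega_{x'}(8t)\bigr)\le C|x-x'|^\alpha .
\end{equation}

\textit{Step 5: The estimate for $\iota$.} Let $e_0=\partial_0$ and $e_j=\partial_0+\frac14\partial_j$ for $1\le j\le n$. These vectors form a basis, so $h\mapsto(Q(e_j+h))_j$ is a diffeomorphism near $0$. Hence there are $c\in(0,\frac1{10})$ and $c'>0$ with
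\[
 \max_j|Q(e_j+h)-Q(e_j)|\ge2c'\qquad\text{whenever } |h|=c.
\]
Let $x\in G$ be near $0$ and let $t>0$ be small. Put
\[
 z_j=x-te_j,\qquad F_j=d(z_j,\cdot)^2,\qquad B=\{x'\in G:|x'-x|\le ct\}.
\]
Every $x'\in B$ satisfies $x'-4t\partial_0\prec z_j\prec x'$. By \eqref{past} and \eqref{dQ},
\begin{equation}\label{change}
 \max_j|F_j(x')-F_j(x)|\ge c't^2\qquad\text{if } x'\in B,\ |x'-x|=ct.
\end{equation}

Now let $x'\in B$ and let $\beta\colon[0,1]\to N$ be a maximizing geodesic from $z_j$ to $x'$. Vary a short final piece of $\beta$ inside a convex neighborhood of $x'$. The squared length of the varied curve is a smooth function of its endpoint. It is at most $F_j$, agrees with $F_j$ at $x'$, and has differential $-2g(\dot\beta(1),\cdot)$ there. By \eqref{causal}, Lemma~\ref{lem:geod} and \eqref{decay}, the norm of this differential with respect to $\bar d$ is at most
\[
 C\bigl(w(x')-w(z_j)\bigr)\le C\omega_{x'}(4t)\le Ct^\alpha.
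\]
A continuous function on an interval that has, at every point, a lower support function with derivative in $[-L,L]$ is $L$-Lipschitz. So along a smooth path in $B$, the function $F_j$ changes by at most $Ct^\alpha$ times the $\bar d$-length.

A path in $M$ that starts at $x$ cannot meet the graph of $f$. By \eqref{change}, it cannot reach the sphere $|x'-x|=ct$ either if its $\bar d$-length is less than $c't^{2-\alpha}/C$. Shortest paths for $\bar d$ between points of $M$ lie in $M$. We conclude that every $x'\in M$ for which $\bar d(x,x')$ is small lies in $G$ and satisfies
\begin{equation}\label{holder2}
 |x-x'|\le C\,\bar d(x,x')^{1/(2-\alpha)}\le C\,\bar d(x,x')^{\alpha}.
\end{equation}
The smallness condition and the constants do not depend on $x$.

\textit{Step 6: Conclusion.} Take $x=q_s$ in \eqref{holder2} and let $s\to0$. This shows that all points of $M$ near $p'$ lie in $G$ and are near $0$. By Step 2, all points of $G$ near $0$ are near $p'$. By \eqref{holder1} and \eqref{holder2}, $\iota$ thus extends to a bi-H\"older homeomorphism from a neighborhood of $p'$ in $\Mb$ onto a neighborhood of $0$ in $\{x^0\le f(\ul x)\}$. Points of $\Hh$ are mapped outside $M$, and hence to the graph.
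\end{proof}

\subsection{The dichotomy}

\begin{restated}{\ref{thm:dichotomy}}
If a $C^0$-extension $\iota$ is anchored at $p\in\Hh$, then exactly one of the following holds.
\begin{itemize}
\item[(a)] The extension is standard at $p$.
\item[(b)] There are past inextendible timelike curves $c_k$ in $M$ that converge to the past generator of $p$, while the sets $\iota(c_k)$ shrink to $\pt$.
\end{itemize}
In case \textup{(b)} the $c_k$ can be taken to be vertical segments in $N$ that end at points $x_k$ of $\tau$ with $x_k\to p$.
\end{restated}

\begin{proof}
The alternatives exclude each other, since by (b) a continuous extension of $\iota$ would be constant on the past generator near $p$.

Let $x_k=\tau(s_k)\in N$ with $s_k\to0$. Let $t_k$ be the supremum of all $t\le R/2$ for which $[x_k-t\partial_0,x_k]\subset N$. After passing to a subsequence we are in one of two cases.

\textit{Case 1: $t_k>2t_0$ for some $t_0>0$.} Then $D(x_k-2t_0\partial_0,x_k)\subset N$ by Lemma~\ref{lem:N}(2). For each $t\in(0,t_0]$ this set contains $q_t$ when $k$ is large. Hence $[q_t,x_k]\subset N$ and $u(q_t)\le u(p)$. As $t\to0$, the timelike curve $q_t$ is future inextendible in $M$, so it converges to some $p'\in\Hh$. Proposition~\ref{prop:holder} applies. Since $x_k\in G$ for large $k$, we get $x_k\to p'$. Thus $p'=p$ and (a) holds.

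\textit{Case 2: $t_k\to0$.} The segments $c_k=\{x_k-t\partial_0:0\le t<t_k\}$ are past inextendible in $M$ and shrink to $\pt$. Fix $u_0<u(p)$ in $I$ and a small $\delta>0$. The compact set $[u_0,u(p)]\times\{-\delta\}\times S$ does not contain $\pt$, so $c_k$ misses it for large $k$. Followed to the past, $c_k$ therefore reaches $u=u_0$ while $v>-\delta$. Until then $\theta$ changes by at most $C\sqrt\delta$, by \eqref{causal}. As $\delta$ is arbitrary, (b) holds.
\end{proof}

\begin{restated}{\ref{thm:future}}
A $C^0$-extension that is timelike anchored at $p\in\Hh$ is standard at $p$.
\end{restated}

\begin{proof}
Choose the chart so that the tangent of $\tau$ at $\pt$ is a positive multiple of $\partial_0$. On some interval $[s_0,0]$ the tangents of $\tau$ then lie in the narrow cone. Hence $\tau(s_0)\prec0$, and $D(\tau(s_0),x_k)\subset N$ for large $k$ by Lemma~\ref{lem:N}(2). The numbers $t_k$ in the previous proof are thus bounded away from $0$, and Case 1 applies.
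\end{proof}

\begin{rmrk}
Theorem~\ref{thm:dichotomy} shows that an extension which is locally $C^0$-equivalent to $\Mb$ in the sense of \cite{CS} is automatically standard. The question in \cite{CS} also makes sense when $\Omega,b,\gamma$ are merely continuous on $\Mb$. Assumption (A) enters only through Lemma~\ref{lem:geod}, but we do not know whether it can be dropped.
\end{rmrk}

\section{Tidal curvature as an obstruction to collapse}\label{sec:tidal}

\subsection{Limits of axes}

Let $\sigma_k$ be axes of heights $\ell_k$ that shrink to $\pt$. For each $k$ we allow increasing affine changes of $u$ and of $v$, a choice of coordinates on $S$, and a constant $\delta_k>0$. The metric $g_k=\delta_k^{-1}g$ again has the form \eqref{metric}. We consider it on a box $\mathcal B$ in the new coordinates that does not depend on $k$.

\begin{prop}\label{prop:flat}
Suppose that the following hold on $\mathcal B$.
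\begin{enumerate}
\item The coefficients of $g_k$ converge uniformly, together with their derivatives in $(u,\theta)$ of order at most two, to those of a $C^2$ metric $g_\infty$ of the form \eqref{metric}.
\item Along timelike geodesics of $g_k$, both $\dot u$ and $\dot v$ vary by a factor bounded independently of $k$.
\item On an open interval $J\subset(0,1)$, the $\sigma_k$ converge in $C^1$ to a geodesic $\sigma$ of $g_\infty$ with $\dot v>0$.
\end{enumerate}
Then the curvature of $g_\infty$ satisfies $R_\infty(\zeta,\dot\sigma,\dot\sigma,\zeta)=0$ on $J$ for all $\zeta\perp\dot\sigma$.
\end{prop}

In Minkowski space, the squared time separation from a point moving on a timelike line to a fixed point is a monic quadratic polynomial in proper time. This is Stewart's identity, and we transfer it to $g_\infty$. If $\sigma$ is null, the identity is only available in tubes around $\sigma_k$ whose width tends to zero. We therefore need convergence of second derivatives of the squared time separation.

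\begin{proof}
Let $\varepsilon_k$ be the $g_k$-length of $\sigma_k$. By \eqref{dQ}, $\delta_k\varepsilon_k^2=(1+o(1))\ell_k^2$. By (3), $\varepsilon_k^2\to-g_\infty(\dot\sigma,\dot\sigma)$. Fix $s\in J$ and a convex normal neighborhood $\mathcal C\subset\mathcal B$ of $\sigma(s)$ for $g_\infty$. Below, $a<s$ is close to $s$. By \eqref{causal}, all causal curves of $M$ from $\sigma_k(a)$ to points near $\sigma_k(s)$ then stay in a fixed compact subset of $\mathcal C$ for large $k$.

\textit{Step 1: The squared length of geodesics.} Use $v$ as the independent variable in \eqref{ham}. The unknowns are $u,\theta,P,\pi$ and the affine parameter, and $\mu\in\R$ is a parameter. No $v$-derivative of the metric occurs. By (1), the right hand sides for $g_k$ converge locally uniformly on $\{P>0\}$, together with their first derivatives in the unknowns and in $\mu$. Hence the solutions converge in $C^1$ as functions of the initial data.

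The triple $(P,\pi,\mu)$ parametrizes the initial velocities at $\sigma_k(a)$ with $\dot v>0$. Follow the corresponding geodesic to the level set $\Sigma_k$ of $v$ through $\sigma_k(s)$. Let $\Theta_k(P,\pi,\mu)$ consist of the coordinates $(u,\theta)$ of the endpoint and the elapsed affine parameter. Then $\Theta_k\to\Theta_\infty$ in $C^1$ near the data of $\sigma|_{[a,s]}$, reparametrized on $[0,1]$. The differential of $\Theta_\infty$ is invertible at these data, since $\sigma|_{[a,s]}$ has no conjugate points and is transverse to the level sets of $v$. For large $k$, the maps $\Theta_k$ are therefore injective on a fixed neighborhood $\mathcal O$ of these data, and their inverses converge in $C^1$ on a fixed neighborhood of the image point.

Set the elapsed parameter equal to $1$. For each $z\in\Sigma_k$ within a fixed coordinate distance of $\sigma_k(s)$ we obtain a geodesic $\beta\colon[0,1]\to\mathcal B$ from $\sigma_k(a)$ to $z$. Let $\Psi_{k,a}(z)$ be its value of $\mu$. By the first variation formula,
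\begin{equation}\label{gauss}
 d\Psi_{k,a}=-2g_k(\dot\beta(1),\cdot)=2\bigl(P(1)\,du-\pi_A(1)\,d\theta^A\bigr)\qquad\text{on }\Sigma_k.
\end{equation}
The right hand side converges in $C^1$. Thus $\Psi_{k,a}\to\Psi_{\infty,a}$ in $C^2$ as functions of $(u,\theta)$.

If $z$ is close enough to $\sigma_k(s)$ and $k$ is large, any timelike geodesic of $M$ from $\sigma_k(a)$ to $z$ equals $\beta$. Otherwise there would be a sequence of such geodesics on $[0,1]$, with $k\to\infty$ and endpoints tending to $\sigma(s)$, whose initial data lie outside $\mathcal O$. By (2) and \eqref{causal}, their velocities are bounded and $\dot v$ is bounded away from $0$. A subsequence would converge to a second $g_\infty$-geodesic in $\mathcal C$ from $\sigma(a)$ to $\sigma(s)$, which is impossible. Consequently, for such $z\in N$,
\begin{equation}\label{identify}
 d(\sigma_k(a),z)>0\qquad\Longrightarrow\qquad d(\sigma_k(a),z)^2=\delta_k\Psi_{k,a}(z).
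\end{equation}

\textit{Step 2: Stewart's identity.} Let $\zeta$ be a constant coordinate vector with $dv(\zeta)=0$. If $\sigma$ is timelike, put $\zeta_k=\zeta$. If $\sigma$ is null, assume that $\zeta\perp\dot\sigma(s)$, and choose $\zeta_k=\zeta+o(1)\partial_u$ orthogonal to $\dot\sigma_k(s)$ for $g_k$. This is possible because $g_\infty(\partial_u,\dot\sigma)\ne0$. In both cases
\[
 \nu_k=-\varepsilon_k^{-1}g_k(\dot\sigma_k(s),\zeta_k)
\]
is bounded. Let $H(a)$ be the second coordinate derivative of $\Psi_{\infty,a}$ at $\sigma(s)$ in the direction $\zeta$. We claim that $H$ is an affine function of $a$.

Fix $a_1<a_2<a_3<s$. For small $t\ge0$ define $z_k(t)=\sigma_k(s)+t\varepsilon_k\zeta_k$ in the coordinates of $\mathcal B$. Taylor's formula and \eqref{gauss} give
\begin{equation}\label{taylor}
 \varepsilon_k^{-2}\Psi_{k,a_i}(z_k(t))=(s-a_i)^2+2(s-a_i)\nu_kt+\tfrac12t^2\bigl(H(a_i)+e_{k,i}(t)\bigr),
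\end{equation}
where $e_{k,i}(t)\to0$ as $(k,t)\to(\infty,0)$.

In the coordinates of $W$ put $h=\ell_k^{-1}(z_k(t)-\sigma_k(s))$, and let $c=\frac14\min\{s-a_3,1-s\}$. Suppose that $|h|\le c$ and that $k$ is large. By \eqref{straight} we have $\sigma_k(a_i)\prec z_k(t)$, and these points lie in the convex set $D(\sigma_k(0),\sigma_k(1))\subset N$. By \eqref{dQ}, \eqref{straight} and \eqref{identify}, the left hand side of \eqref{taylor} equals $Q((s-a_i)\partial_0+h)+o(1)$. Here and below $o(1)$ refers to $k\to\infty$, uniformly in $t$. Thus
\begin{equation}\label{stewart}
 2(s-a_i)h^0+Q(h)=2(s-a_i)\nu_kt+\tfrac12t^2\bigl(H(a_i)+e_{k,i}(t)\bigr)+o(1).
\end{equation}
The equations for $i=1,2$ show that $h^0$ and $Q(h)$ are $O(t)+o(1)$. Hence $|h|<c/2$ if $t$ is small and $k$ is large. Since $h=0$ at $t=0$, continuity shows that $|h|\le c$, and with it \eqref{stewart}, holds on an interval $[0,t_1]$ independent of $k$.

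Now choose $\lambda_i$ with $\sum\lambda_i=\sum\lambda_ia_i=0$. Multiplying \eqref{stewart} by $\lambda_i$ and summing eliminates $h$ and $\nu_k$. We let $k\to\infty$, divide by $t^2$, and let $t\to0$. The result is $\sum\lambda_iH(a_i)=0$, which proves the claim.

\textit{Step 3: Curvature.} Let $Y$ be the Jacobi field along $\sigma$ with $Y(a)=0$ and $Y(s)=\zeta$. The function $\Psi_{\infty,a}$ is the restriction of $-g_\infty(\exp_{\sigma(a)}^{-1},\exp_{\sigma(a)}^{-1})$. By the Jacobi equation, the covariant Hessian of the latter at $\sigma(s)$, in the direction $\zeta$, is
\[
 -2(s-a)\,g_\infty(Y'(s),\zeta)=-2g_\infty(\zeta,\zeta)+\tfrac23(s-a)^2R_\infty(\zeta,\dot\sigma,\dot\sigma,\zeta)+o\bigl((s-a)^2\bigr)
\]
as $a\to s$. It differs from $H(a)$ by a Christoffel term that is linear in $s-a$, because the gradient is $-2(s-a)\dot\sigma(s)$. Since $H$ is affine, $R_\infty(\zeta,\dot\sigma,\dot\sigma,\zeta)=0$. Finally, every vector orthogonal to $\dot\sigma(s)$ differs from a vector admitted in Step 2 by a multiple of $\dot\sigma(s)$, and this does not change the curvature term.
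\end{proof}

\subsection{The Penrose limit along a generator}

\begin{restated}{\ref{thm:tidal}}
Assume \textup{(B)}, and suppose that $\T\neq0$ at some point of the past generator of $p\in\Hh$. Then every $C^0$-extension anchored at $p$ is standard at $p$.
\end{restated}

\begin{proof}
We assume alternative (b) of Theorem~\ref{thm:dichotomy} and show that $\T$ vanishes on the past generator. Write $p=(u_p,0,\theta_p)$ and fix $u_0<u_p$ in $I$. Let $y_k\in c_k$ be the point with $u=u_0$, and let $\sigma_k$ be an axis from $y_k$ to $x_k$. The numbers $\delta_k=v(x_k)-v(y_k)$ are positive and tend to $0$. In a chart of $S$ around $\theta_p$ we introduce
\[
 v'=\frac{v-v(y_k)}{\delta_k},\qquad \theta'=\frac{\theta-\theta(y_k)}{\sqrt{\delta_k}} .
\]
By Lemma~\ref{lem:geod}, $\dot u$ and $\dot v'$ are bounded above and away from $0$ along $\sigma_k$. By \eqref{causal}, $\dot\theta'$ is bounded. So $\sigma_k|_{(0,1)}$ lies in a fixed box with $0<v'<1$, on which
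\[
 g_k=-2\Omega^2du\,dv'+\gamma_{AB}\bigl(d\theta'^A-\sqrt{\delta_k}\,b^Adv'\bigr)\bigl(d\theta'^B-\sqrt{\delta_k}\,b^Bdv'\bigr).
\]
By (B), hypothesis (1) of Proposition~\ref{prop:flat} holds with the plane wave
\[
 g_\infty=-2\Omega(u,0,\theta_p)^2du\,dv'+\gamma_{AB}(u,0,\theta_p)\,d\theta'^Ad\theta'^B .
\]
Hypothesis (2) follows from Lemma~\ref{lem:geod}. By \eqref{ham}, a subsequence of the $\sigma_k$ converges in $C^1$ to a geodesic $\sigma$ with $\dot u,\dot v'>0$, along which $u$ runs from $u_0$ to $u_p$. This is hypothesis (3).

In a plane wave, $\partial_{v'}$ is parallel and $R_\infty(X,X')=0$ whenever $du(X)=du(X')=0$. Moreover, $R_\infty(\partial_A,\partial_u,\partial_u,\partial_B)=\T_{AB}(u,0,\theta_p)$ by the formula for $\T$. Given components $\zeta^A$, we can choose $\zeta=\zeta^A\partial_A+\zeta^v\partial_{v'}$ orthogonal to $\dot\sigma$, because $\dot u>0$. Proposition~\ref{prop:flat} yields
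\[
 0=R_\infty(\zeta,\dot\sigma,\dot\sigma,\zeta)=\dot u^2\,\T_{AB}(u,0,\theta_p)\,\zeta^A\zeta^B,\qquad u_0<u<u_p.
\]
Since $u_0$ is arbitrary and $\T$ is continuous, the proof is complete.
\end{proof}

\section{Black hole interiors and examples}\label{sec:kerr}

\subsection{The Kerr Cauchy horizon}

We use two facts about the spacetimes of Theorem~\ref{thm:kerr}. Here $(t,r,\vartheta,\varphi)$ are Boyer--Lindquist coordinates and $a$ is the rotation parameter, with $a=0$ for Reissner--Nordstr\"om.

First, the interior is $M=(-\infty,0)\times(-\infty,0)\times S^2$ with a metric of the form \eqref{metric}, where $u,v$ are Kruskal coordinates at $r=r_-$. The coefficients are smooth up to $\Hh=\{v=0\}$, which can be taken to be either component of the Cauchy horizon. For Kerr this is the double null foliation of Pretorius and Israel \cite{PI}, see \cite[Appendix A]{DL}. The flow of the Killing field
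\[
 \xi=\partial_t+\frac{a}{r_-^2+a^2}\,\partial_\varphi
\]
consists of the boosts $\Lambda_c(u,v,\theta)=(u/c,cv,\theta)$, $c>0$. Boost invariance says that $\Omega$, $\gamma$ and $b/u$ depend only on $(uv,\theta)$. So the coefficients are smooth on $\{u\le0,\,v\le0\}$, and we extend them smoothly to a neighborhood of this set. The field $\xi$ vanishes on the bifurcation sphere $\{u=v=0\}$.

Second, if a null vector $L$ on $M$ satisfies $R(\zeta,L,L,\zeta)=0$ for all $\zeta\perp L$, then $L$ is a multiple of one of the principal null vectors
\[
 L_\pm=\frac{(r^2+a^2)\partial_t+a\partial_\varphi}{(r-r_+)(r-r_-)}\pm\partial_r .
\]
For Kerr this holds because the metric is Ricci flat and of Petrov type D everywhere \cite{ON}. For Reissner--Nordstr\"om it holds because $\operatorname{Ric}(L,L)>0$ unless $L$ is radial. Note that
\begin{equation}\label{energy}
 g(\xi,L_\pm)=-1+\frac{a^2\sin^2\vartheta}{r_-^2+a^2}\ne0.
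\end{equation}

\begin{restated}{\ref{thm:kerr}}
Let $M$ be the region $r_-<r<r_+$ of a subextremal Kerr spacetime with nonzero angular momentum, or of a subextremal Reissner--Nordstr\"om spacetime with nonzero charge. Let $p$ be a point of the Cauchy horizon that is not on the bifurcation sphere. Then every $C^0$-extension of $M$ anchored at $p$ is standard at $p$.
\end{restated}

\begin{proof}
Suppose that alternative (b) of Theorem~\ref{thm:dichotomy} holds.

\textit{Step 1: A limit curve.} The function $uv$ tends to $\infty$ at the past end of $c_k$, and $(uv)(x_k)\to0$. Let $y_k,y_k'\in c_k$ be the points with $uv=2$ and $uv=1$, and let $\sigma_k$ be an axis from $y_k$ to $y_k'$. Let $\rho_k$ be the causal curve that follows $\sigma_k$, then $c_k$ up to $x_k$, and then the rest of $\tau$. These curves lie in $N$ and shrink to $\pt$.

In particular, $y_k$ leaves every compact subset of $M$. Since $u(y_k)\le u(p)<0$, we get $u(y_k)\to-\infty$. Let $\Lambda^k$ be the boost with $c=|u(y_k)|$. The curves $\Lambda^k\rho_k$ start at $(u,v)=(-1,-2)$, and their endpoints $\Lambda^kp$ approach the bifurcation sphere. When parametrized by $w$ they are uniformly Lipschitz, by \eqref{causal}. A subsequence converges to a causal curve $\rho\colon[-3,0]\to\{u\le0,\,v\le0\}$ that ends on the bifurcation sphere.

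\textit{Step 2: The limit is a null geodesic.} Let $-3\le w_1<w_2<0$ be such that $\rho([w_1,w_2])$ lies in a convex normal neighborhood. For $w'\in[w_1,w_2]$ and large $k$, replace the part of $\Lambda^k\rho_k|_{[w_1,w_2]}$ over $[w_1,w']$ by the causal geodesic in this neighborhood with the same endpoints. This gives a continuous family of causal curves with fixed endpoints. They lie in $M$, because $u$ and $v$ are monotone along them.

By Lemma~\ref{lem:N}(1), their preimages under $\Lambda^k$ lie in $N$. The endpoints of these preimages tend to $\pt$, so their lengths tend to $0$. Taking $w'=w_2$, we see that $\rho(w_1)$ and $\rho(w_2)$ are not timelike related in the convex neighborhood. Hence $\rho$ is a null geodesic up to parametrization.

\textit{Step 3: Contradiction.} The quantity $g(\xi,\dot\rho)$ is conserved in an affine parametrization, and $\xi$ vanishes at the endpoint of $\rho$. Thus $g(\xi,\dot\rho)=0$. Also $\dot v>0$ along $\rho$, since otherwise $\rho$ would be an integral curve of $\partial_u$ and $v$ would be constant.

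The geodesics $\Lambda^k\sigma_k$ lie in the compact set $[-1,-\frac12]\times[-2,-1]\times S^2\subset M$. By Lemma~\ref{lem:geod}, a subsequence converges in $C^1$ to an initial arc $\sigma$ of $\rho$. Apply Proposition~\ref{prop:flat} near an interior point of $\sigma$, with $\delta_k=1$ and the coordinates $(u,v,\theta)\circ\Lambda^k$. In these coordinates $g_k=g$ for all $k$. It follows that $\dot\sigma$ is a principal null vector. This contradicts \eqref{energy}.
\end{proof}

\subsection{Examples}

The first example complements the $C^1$-inequivalent extensions of \cite{SbU,CS}.

\begin{ex}[The Lipschitz structure is not unique]\label{ex:boost}
Let $M$ be as in the introduction and let $p\in\Hh$. Extend $\Omega,b,\gamma$ to $v>0$ independently of $v$. Choose coordinates $x$ centered at $p$, affine in $(u,v,\theta)$, in which $-g(p)=Q$. Let $\kappa(r)$ be the supremum of $|g+Q|$ on $\{|x|\le r\}$. Take a null vector $L$ with $|L|=1$ and $dv(L)<0$, and let $A$ be the symmetric boost generator with $AL=L$.

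Choose a smooth function $\phi\ge0$ on $(0,\infty)$ that vanishes for $r\ge r_0$, with $r_0$ small. Let $\phi$ tend to $\infty$ as $r\to0$ so slowly that
\[
 r|\phi'|\le\tfrac12,\qquad e^{2\phi}\bigl(r+\kappa(r)+r|\phi'|\bigr)\to0\quad\text{as } r\to0.
\]
The map $X(x)=e^{\phi(|x|)A}x$ has differential $e^{\phi A}(1+O(r|\phi'|))$, which is invertible. It is a proper local diffeomorphism of $\R^{n+1}\setminus\{0\}$ and is the identity for $|x|\ge r_0$. Hence it is a diffeomorphism, and it extends to a homeomorphism of $\R^{n+1}$.

Use $X$ as the chart at $p$ and keep the smooth structure elsewhere. In this chart the metric is $-Q+O(e^{2\phi}(\kappa+r|\phi'|))$, which is continuous. We obtain a $C^0$-extension that is homeomorphic to the original one, and hence standard at $p$ by Theorem~\ref{thm:dichotomy}. But the points $rL$ lie in $M$ and $|X(rL)|=e^{\phi(r)}r$. So $\bar\iota$ is not Lipschitz at $p$.
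\end{ex}

The second example applies a corner map of the type found by Cameron and Sbierski \cite{CS} to a null hyperplane that touches $\Hh$ along one generator.

\begin{ex}[A single generator collapses]\label{ex:cone}
In Minkowski space $\R^{1,3}$ let $u=(t-r)/\sqrt2$ and $v=(t+r)/\sqrt2$, and consider $M=\{-3<u<-2,\ -1<v<0\}$. Then $\Hh$ is a piece of the past light cone of the origin. Its area radius is strictly decreasing, while $\T=0$.

Put $U=(t-x^1)/\sqrt2$, $V=(t+x^1)/\sqrt2$ and $y=(x^2,x^3)$. On $\Mb$ the function $U$ is bounded and $V\le0$, with equality exactly on the generator $x^1=r$ of $\Hh$. Define $\iota\colon M\to\R^4$ by
\[
 \iota=(\tilde U,\tilde V,y),\qquad \tilde U=U|V|^{2/3},\qquad \tilde V=-3|V|^{1/3}.
\]
Let $\psi$ be a bounded continuous function that is the identity on the range of $U$. A direct computation shows that $\iota$ is an isometric embedding for
\[
 \tilde g=-2\,d\tilde U\,d\tilde V+\tfrac49\,\tilde V\,\psi\bigl(9\tilde U/\tilde V^2\bigr)\,d\tilde V^2+|dy|^2 .
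\]
With the middle coefficient set to $0$ at $\tilde V=0$, this is a continuous Lorentzian metric on $\R^4$. The map $\iota$ extends continuously to $\Mb$. It sends the generator $x^1=r$ to the origin and is injective elsewhere. Thus alternative (b) of Theorem~\ref{thm:dichotomy} occurs, and the curvature hypothesis in Theorem~\ref{thm:tidal} cannot be omitted.
\end{ex}

\end{document}
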